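\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EB}{d_{EB}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PPS}{PPS}
\DeclareMathOperator{\Latt}{Latt}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\title{On the coarse non-embeddability of periodic point sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Periodic point sets model crystals, and bottleneck distances measure how far the atoms must travel to turn one crystal into another. Garber, Virk and Zava proved that the periodic point sets of a given density do not coarsely embed into any uniformly convex Banach space, even under a bound on the packing radius or a bound on the covering radius. We give a short proof of this theorem. A single construction treats both cases. It also works when the two bounds are imposed together, a case which they left open. We store a vector in a radial deformation of an arbitrary periodic point set and recover it from the $k$-fold covering radii. We also include short proofs of their boundedness and nonseparability theorems.
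\end{abstract}

\section{Introduction}

Most statistical methods expect their input to lie in a Hilbert space. Before applying them to geometric objects, one should know whether the objects can be placed there without losing their mutual distances. Coarse embeddability is a very modest form of this requirement, so its failure is a strong obstruction.

For lattices and periodic point sets with the bottleneck and the Euclidean bottleneck distances, this problem was studied by Garber, Virk and Zava \cite{GVZ}. Their central theorem says that coarse embeddability fails for periodic point sets of fixed density, whether one bounds the packing radius from below or the covering radius from above. Our purpose is to give a simpler proof of it.

The \textbf{main results} are as follows. The first is our principal concern. The other two cover the remaining main theorems of \cite{GVZ}.
\begin{enumerate}
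\item \emph{Coarse non-embeddability}. Fix the density and bounds on both radii. If some periodic point set meets these constraints, then the space of all such sets contains every finite metric space up to a fixed additive error (Theorem \ref{theo:universal}). Hence it has no coarse embedding into a uniformly convex Banach space (Theorem \ref{theo:main}).
\item \emph{Boundedness}. Periodic point sets of equal density are at a distance controlled by the covering radii of their lattices (Theorem \ref{theo:bounded}).
\item \emph{Nonseparability}. Non-isometric lattices with packing radius above $r$ are at least $r/2$ apart (Theorem \ref{theo:nonseparable}).
\end{enumerate}

The proof of non-embeddability in \cite{GVZ} uses two different constructions, one for each radius. In each of them, markers are built into the motif, a matching argument reduces an optimal isometry to a translation, and the parameters are tuned to give the right density. The resulting pieces are then moved apart by a recursion.

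We instead move the points of one given periodic set along a periodic vector field with small Lipschitz constant. This preserves the density and the bounds on both radii automatically. The field inflates a family of concentric balls by prescribed amounts, and each amount can be read off from a $k$-fold covering radius. These radii are isometry invariants, so we never have to analyze an isometry or an optimal matching.

\textbf{Related work.}
The only earlier proof of the non-embeddability theorem known to us is that of \cite{GVZ}. We keep its general plan, which is to embed cubes with the supremum metric. This plan was used for persistence diagrams in \cite{BubWag} and for hyperspaces in \cite{WeiYamZav}; see \cite{MajMitVir} for a recent instance. The obstruction on the Banach space side is taken in \cite{GVZ} from Lafforgue \cite{Laf}. The weaker form that we need also follows from an elementary argument of Kalton \cite{Kal}.

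Both ingredients of our construction have precedents. Dymond and Kalu\v{z}a \cite{DymKal} combined radial deformations with counting points in balls to produce nets with prescribed growth of displacement, without periodicity or minimization over isometries. Stable isometry invariants of periodic sets were built from $k$-fold covers in \cite{EHKSW} and from distances to $k$-th neighbours in \cite{WMPKC}.

Duneau and Oguey \cite{DunOgu} showed that lattices of equal density are at finite bottleneck distance. Our proof of boundedness is the standard marriage argument for such statements, which goes back to Laczkovich \cite{Lac} (see \cite[Theorem 1.11]{SmiSol}), applied to Voronoi cells. The rigidity behind nonseparability is a close relative of the Common Lattice Lemma of \cite{EHKSW}.

\textbf{Structure of the paper.} Section \ref{sec:def} contains the definitions and the statements. Sections \ref{sec:bounded} and \ref{sec:nonsep} treat boundedness and nonseparability. The main theorem is proved in Section \ref{sec:coarse}, which does not depend on those two sections. Appendix \ref{appendix} reproduces Kalton's argument. No result of \cite{GVZ} is used.

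\subsection*{Notation}

We write $\|\cdot\|$ for the Euclidean norm, and $B(z,t)$ and $\overline{B(z,t)}$ for open and closed balls. The volume of the unit ball of $\R^d$ is $\omega_d$, with $\omega_0=1$.

\section{Definitions and statements of the results}\label{sec:def}

\subsection{Periodic point sets and their radii}

A \emph{lattice} $\Lambda\subseteq\R^d$ is the integer span of a basis. The half-open parallelepiped $U(\Lambda)$ spanned by that basis is a \emph{unit cell}. A \emph{periodic point set} is a set $X=\Lambda+P$, where the \emph{motif} $P\subseteq U(\Lambda)$ is finite and non-empty. Its \emph{density} is $|P|/\Vol(U(\Lambda))$. Its \emph{packing radius} and \emph{covering radius} are
$$p(X)=\tfrac12\inf\{\|x-y\|\mid x,y\in X,\ x\neq y\}\quad\text{and}\quad c(X)=\sup_{z\in\R^d}\dist(z,X).$$
Both are positive and finite.

As in \cite{GVZ}, $\PPS(\R^d,\kappa)$ and $\Latt(\R^d,\kappa)$ denote the periodic point sets and the lattices of density $\kappa$. A subscript $r>0$ adds the condition $p(X)>r$, and a superscript $R>0$ adds the condition $c(X)<R$.

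\subsection{Distances and embeddings}

The \emph{bottleneck} and \emph{Euclidean bottleneck} distances are
$$d_B(X,Y)=\inf_{f}\sup_{x\in X}\|x-f(x)\|\quad\text{and}\quad \EB(X,Y)=\inf_{\psi}d_B(X,\psi(Y)),$$
where $f$ runs over the bijections $X\to Y$ and $\psi$ over the isometries of $\R^d$. In particular, $\EB\leq d_B$.

\emph{Control functions} are non-decreasing maps $\rho_-,\rho_+\colon\R_{\geq0}\to\R_{\geq0}$ with $\rho_-(t)\to\infty$ as $t\to\infty$. A map $f$ from a pseudo-metric space $(M,d_M)$ to a Banach space is a \emph{$(\rho_-,\rho_+)$-coarse embedding} if
$$\rho_-(d_M(x,y))\leq\|f(x)-f(y)\|\leq\rho_+(d_M(x,y))\quad\text{for all }x,y\in M.$$
It is a \emph{coarse embedding} if this holds for some control functions.

\subsection{Main results}

The first two statements contain \cite[Theorems 2.8--2.10]{GVZ} and \cite[Theorem 2.12]{GVZ}, respectively.

\begin{theorem}\label{theo:bounded}
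If $X_1=\Lambda_1+P_1$ and $X_2=\Lambda_2+P_2$ have the same density, then
$$d_B(X_1,X_2)\leq 2c(\Lambda_1)+2c(\Lambda_2).$$
Consequently, the following families are bounded for $d_B$ and $\EB$:
\begin{compactenum}[(a)]
\item $\Latt_r(\R^d,\kappa)$, with diameter at most $4d/(\kappa\,\omega_{d-1}r^{d-1})$;
\item the sets $\Lambda+P\in\PPS^R(\R^d,\kappa)$ with $|P|\leq N$, with diameter at most $8NR$;
\item the sets $\Lambda+P\in\PPS(\R^d,\kappa)$ with $\diam U(\Lambda)\leq S$, with diameter at most $4S$.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{theo:nonseparable}
Non-isometric lattices $\Lambda,\Xi\in\Latt_r(\R^d,\kappa)$ satisfy $\EB(\Lambda,\Xi)\geq r/2$. If $d\geq2$ and $\Latt_r^R(\R^d,\kappa)$ is non-empty, then it contains uncountably many pairwise non-isometric lattices, and so it is not separable.
\end{theorem}

The assumption $d\geq2$ is necessary, as $\R$ has only one lattice of each density. We come to the main theorem.

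\begin{theorem}\label{theo:main}
Let $d\geq1$, and let $\mathcal X$ be one of the spaces $\PPS_r(\R^d,\kappa)$, $\PPS^R(\R^d,\kappa)$ and $\PPS_r^R(\R^d,\kappa)$, endowed with $d_B$ or $\EB$. If $\mathcal X$ is non-empty, then it has no coarse embedding into a uniformly convex Banach space.
\end{theorem}

\begin{remark}
The first two cases are \cite[Theorem 2.14]{GVZ}. Non-emptiness is clearly necessary. It holds for every $r$ below the best packing radius, respectively every $R$ above the best covering radius, of a lattice of density $\kappa$. Thus the whole range of parameters in \cite[Remark 2.15]{GVZ} is covered. The third case answers the part of \cite[Question 2.16]{GVZ} about $\PPS_r^R(\R^d,\kappa)$. We do not address the other part, which concerns $\Latt(\R^d,\kappa)$.
\end{remark}

Theorem \ref{theo:main} will be deduced from the following geometric statement.

\begin{theorem}\label{theo:universal}
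If $\PPS_r^R(\R^d,\kappa)$ is non-empty, then there is a constant $C$ with the following property. Every finite metric space $(M,d_M)$ admits a map $a\mapsto X_a$ into $\PPS_r^R(\R^d,\kappa)$ such that
$$d_M(a,b)-C\leq\EB(X_a,X_b)\leq d_B(X_a,X_b)\leq d_M(a,b)\quad\text{for all }a,b\in M.$$
\end{theorem}

\section{Boundedness}\label{sec:bounded}

We use Hall's theorem in the following form (\cite{Rad}; see also \cite[Theorem 1.12]{SmiSol}). A locally finite bipartite graph has a perfect matching if every finite set $A$ of vertices from one side, whichever side it is, has at least $|A|$ neighbours.

\begin{proof}[Proof of Theorem \ref{theo:bounded}]
Let $\kappa$ be the common density. Partition $\R^d$ into the Voronoi cells of $\Lambda_i$, assigning each boundary point to the lexicographically first of its nearest lattice points. Every cell has diameter at most $2c(\Lambda_i)$ and volume $|P_i|/\kappa$, and it contains exactly $|P_i|$ points of $X_i$.

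Join $x\in X_1$ to $y\in X_2$ if their cells intersect. This graph is locally finite. The cells containing the points of a finite set $A\subseteq X_1$ have total volume at least $|A|/\kappa$. They are covered by the cells of $\Lambda_2$ that meet them, so the latter contain at least $|A|$ points of $X_2$. All of these points are neighbours of $A$. By symmetry and Hall's theorem there is a perfect matching, and it moves points by at most $2c(\Lambda_1)+2c(\Lambda_2)$.

It remains to bound $c(\Lambda)$ in the three cases.

(a) The closed Voronoi cell of the origin is convex and has volume $1/\kappa$. It contains $B(0,r)$ and a point $v$ with $\|v\|=c(\Lambda)$. Hence it contains the cone with apex $v$ over $B(0,r)\cap v^\perp$, and so $\omega_{d-1}r^{d-1}c(\Lambda)/d\leq1/\kappa$.

(b) The function $\dist(\cdot,\Lambda)$ is $1$-Lipschitz and $\Lambda$-periodic, and its range is $[0,c(\Lambda)]$. Each of its values is within $R$ of one of the at most $N$ values it takes on $P$. Hence $c(\Lambda)\leq2NR$.

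(c) Here $c(\Lambda)\leq\diam U(\Lambda)\leq S$.
\end{proof}

\section{Nonseparability}\label{sec:nonsep}

\begin{proof}[Proof of Theorem \ref{theo:nonseparable}]
Suppose that $\EB(\Lambda,\Xi)<r/2$. After an orthogonal transformation of $\Xi$, there are a bijection $f\colon\Lambda\to\Xi$ and a vector $v$ such that $e(x)=f(x)+v-x$ always has norm less than $r/2$. For $x,y\in\Lambda$, the vector
$$f(x+y)-f(x)-f(y)+f(0)=e(x+y)-e(x)-e(y)+e(0)$$
belongs to $\Xi$ and is shorter than $2r$, so it is zero. Thus $e-e(0)$ is additive and bounded, and hence it vanishes. Therefore $f$ is a translation and the lattices are isometric.

Now let $d\geq 2$, $\Lambda\in\Latt_r^R(\R^d,\kappa)$ and $w\in\Lambda\setminus\{0\}$. Stretch $\Lambda$ by a factor $s$ in the direction of $w$ and by $1/s$ in one orthogonal direction. For $s$ close to $1$, the resulting lattice $\Lambda_s$ lies in $\Latt_r^R(\R^d,\kappa)$, and it has two points at distance $s\|w\|$. Only countably many distances occur in a lattice, so each isometry class contains $\Lambda_s$ for only countably many $s$.
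\end{proof}

\section{Coarse geometry}\label{sec:coarse}

Throughout this section, fix $X=\Lambda+P\in\PPS_r^R(\R^d,\kappa)$ and put $D=c(\Lambda)$. Fix also $\varepsilon\in(0,1)$ such that $(1-\varepsilon)p(X)>r$ and $(1+\varepsilon)c(X)<R$.

\subsection{Deformations and $k$-fold covering radii}

\begin{lemma}\label{lemma:deformation}
Let $V\colon\R^d\to\R^d$ be $\varepsilon$-Lipschitz and periodic with respect to $\Gamma=N\Lambda$ for some integer $N\geq1$. Then $F=\id+V$ is a bijection of $\R^d$, and $F(X)\in\PPS_r^R(\R^d,\kappa)$.
\end{lemma}
\begin{proof}
The equation $x=y-V(x)$ has a unique solution by the contraction principle, so $F$ is a bijection. It multiplies distances by factors between $1-\varepsilon$ and $1+\varepsilon$, which gives the bounds on both radii. It commutes with the translations in $\Gamma$, so $F(X)$ consists of as many cosets of $\Gamma$ as $X$ does. Hence $F(X)$ is periodic of density $\kappa$.
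\end{proof}

For a periodic point set $Y$, a point $z\in\R^d$ and $k\geq1$, let $\delta_k(z,Y)$ be the least $t$ such that $\overline{B(z,t)}$ contains at least $k$ points of $Y$. The \emph{$k$-fold covering radius} of $Y$ is
$$c_k(Y)=\sup_{z\in\R^d}\delta_k(z,Y).$$

\begin{lemma}\label{lemma:ck}
For all periodic point sets $Y,Z$ and every $k\geq1$:
\begin{compactenum}[(a)]
\item $|c_k(Y)-c_k(Z)|\leq\EB(Y,Z)$;
\item if $G$ is an $L$-Lipschitz bijection of $\R^d$ with $G(X)=Y$, then $c_k(Y)\leq L\,(\delta_k(0,X)+D)$.
\end{compactenum}
\end{lemma}
\begin{proof}
(a) Isometries preserve $c_k$. A bijection that moves points by at most $s$ sends $k$ points of $\overline{B(z,t)}$ to $k$ points of $\overline{B(z,t+s)}$, and so does its inverse.

(b) Every $z$ is within $D$ of a point of $\Lambda$, so $\delta_k(z,X)\leq\delta_k(0,X)+D$ by periodicity. Moreover, $\delta_k(G(z),Y)\leq L\,\delta_k(z,X)$, and $G(z)$ runs over all of $\R^d$.
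\end{proof}

\subsection{Proof of Theorem \ref{theo:universal}}

We prove the theorem with $C=D+1$. Let $M=\{x_1,\dots,x_n\}$ and choose $m\geq\max\{1,\diam M\}$. Fr\'echet's map $x\mapsto(d_M(x,x_i))_i$ embeds $M$ isometrically into $[0,m]^n$ with the supremum metric. So it suffices to define $X_a$ for $a\in[0,m]^n$.

\medskip
\emph{The construction.} Since $\delta_k(0,X)\to\infty$ as $k\to\infty$, we can choose $k_1,\dots,k_n$ such that the radii $t_i=\delta_{k_i}(0,X)$ satisfy
\begin{equation}\label{eq:scales}
t_1\geq 2mn/\varepsilon\quad\text{and}\quad t_{i+1}\geq 2mn\,(t_i+D).
\end{equation}
Choose $\Gamma=N\Lambda$ with $p(\Gamma)>2t_n$, so that the balls $\overline{B(\gamma,2t_n)}$, $\gamma\in\Gamma$, are disjoint. Define $\Gamma$-periodic vector fields $W_1,\dots,W_n$ that vanish outside these balls and are given on them by
$$W_i(\gamma+s\theta)=g_i(s)\,\theta,\qquad g_i(s)=\min\Big\{1,\ \frac{s}{t_i},\ \frac{2t_n-s}{t_i}\Big\},$$
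where $\|\theta\|=1$ and $0\leq s\leq2t_n$. Note that $1\geq g_1\geq\dots\geq g_n\geq0$, and that $g_j(t_i)=1$ for $j\leq i$.

The field $W_i$ is $(1/t_i)$-Lipschitz. Indeed, in the identity
$$\|s\theta-s'\theta'\|^2=(s-s')^2+ss'\|\theta-\theta'\|^2,$$
replacing $s,s'$ by $g_i(s),g_i(s')$ shrinks both terms on the right by a factor of at least $t_i^2$. This proves the claim on each ball. As $W_i$ vanishes on the bounding spheres and outside the balls, the claim on $\R^d$ follows by subdividing segments.

For $a\in[0,m]^n$, put $a_0=0$ and
$$\alpha_j=m+a_j-a_{j-1}\in[0,2m],\qquad F_a=\id+\sum_{j=1}^n\alpha_jW_j,\qquad X_a=F_a(X).$$
The sum has Lipschitz constant at most $2mn/t_1\leq\varepsilon$. By Lemma \ref{lemma:deformation}, $F_a$ is a bijection and $X_a\in\PPS_r^R(\R^d,\kappa)$.

\medskip
\emph{The upper bound.} Set $W_{n+1}=0$. Summation by parts gives
$$F_a-F_b=\sum_{j=1}^n(a_j-b_j)(W_j-W_{j+1}).$$
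Since the $g_j$ decrease with $j$, we have $\sum_j\|W_j(x)-W_{j+1}(x)\|=\|W_1(x)\|\leq1$ for every $x$. Thus the bijection $F_b\circ F_a^{-1}$ shows that $d_B(X_a,X_b)\leq\max_j|a_j-b_j|$.

\medskip
\emph{The lower bound.} Fix $i$ and let $A=\alpha_1+\dots+\alpha_i=im+a_i$. We claim that
\begin{equation}\label{eq:read}
t_i+A\ \leq\ c_{k_i}(X_a)\ \leq\ t_i+A+D+1.
\end{equation}

For $0\leq s\leq t_i$ and $\|\theta\|=1$ we have $F_a(s\theta)=\big(s+\sum_j\alpha_jg_j(s)\big)\theta$. The coefficient is continuous in $s$, vanishes at $s=0$, and is at least $t_i+A$ at $s=t_i$. Hence $F_a(B(0,t_i))\supseteq B(0,t_i+A)$. The open ball $B(0,t_i)$ contains fewer than $k_i$ points of $X$, and $F_a$ is injective. So $B(0,t_i+A)$ contains fewer than $k_i$ points of $X_a$, which is the first inequality.

For the second, let $G=\id+\sum_{j>i}\alpha_jW_j$. By Lemma \ref{lemma:deformation}, $G$ is a bijection and $G(X)$ is periodic. By \eqref{eq:scales}, its Lipschitz constant is at most $1+1/(t_i+D)$, so Lemma \ref{lemma:ck}(b) gives $c_{k_i}(G(X))\leq t_i+D+1$. Since $\|F_a(x)-G(x)\|\leq A$ for all $x$, we have $d_B(X_a,G(X))\leq A$. Now Lemma \ref{lemma:ck}(a) completes the proof of \eqref{eq:read}.

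Finally, apply \eqref{eq:read} to $a$ and to $b$. By Lemma \ref{lemma:ck}(a), for every $i$,
$$\EB(X_a,X_b)\geq|c_{k_i}(X_a)-c_{k_i}(X_b)|\geq|a_i-b_i|-D-1.$$
Taking the maximum over $i$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{theo:main}}

We need the following known fact. It follows from Lafforgue's expanders \cite{Laf}, and also from the work of Kalton \cite{Kal}, whose short argument is given in Appendix \ref{appendix}.

\begin{theorem}\label{theo:banach}
Let $E$ be a uniformly convex Banach space and let $\rho_-,\rho_+$ be control functions. Then some finite metric space has no $(\rho_-,\rho_+)$-coarse embedding into $E$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Every periodic point set has positive packing radius and finite covering radius. Hence $\mathcal X$ contains a non-empty space $\PPS_{r'}^{R'}(\R^d,\kappa)$, to which Theorem \ref{theo:universal} applies. Suppose that $\mathcal X$ has a $(\rho_-,\rho_+)$-coarse embedding into a uniformly convex space $E$. Composing it with the maps $a\mapsto X_a$ embeds every finite metric space into $E$ with the same control functions $t\mapsto\rho_-(\max\{t-C,0\})$ and $\rho_+$. This contradicts Theorem \ref{theo:banach}.
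\end{proof}

\appendix

\section{On finite metric spaces in uniformly convex spaces}\label{appendix}

The following is Kalton's interlacing argument \cite{Kal}, applied to an ultrapower. We include it to show that Theorem \ref{theo:main} needs only standard functional analysis.

\begin{proof}[Proof of Theorem \ref{theo:banach}]
Suppose that every finite metric space has a $(\rho_-,\rho_+)$-coarse embedding into $E$. All limits below are taken along a fixed free ultrafilter on $\N$. The corresponding ultrapower $H$ of $E$ is uniformly convex, and hence reflexive by the Milman--Pettis theorem. Every countable metric space has a $(\rho_-,\rho_+)$-coarse embedding into $H$. To see this, exhaust it by finite subsets, embed each into $E$ with a fixed base point sent to $0$, and pass to the ultrapower.

Fix $k\geq 1$. For $u\in\N^k$, define $h_u\in\ell^\infty$ by $h_u(t)=|\{j\mid u_j\geq t\}|$. These vectors form a countable bounded set. We have $\|h_u-h_v\|_\infty=1$ if $u_1<v_1<\dots<u_k<v_k$, and $\|h_u-h_v\|_\infty=k$ if $\max u<\min v$. So there is a bounded map $f\colon\N^k\to H$ such that $\|f(u)-f(v)\|$ is at most $\rho_+(1)$ in the first case and at least $\rho_-(k)$ in the second.

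Write $\lim_u$ for $\lim_{u_1}\cdots\lim_{u_k}$, with limits of vectors and functionals taken in the weak topology. Let $x=\lim_uf(u)$. Choose $g(u)$ in the unit ball of $H^*$ with $\langle g(u),f(u)-x\rangle=\|f(u)-x\|$. Whenever $u_1<v_1<\dots<u_k<v_k$,
$$\|f(u)-x\|\leq\rho_+(1)+\langle g(u),f(v)-x\rangle.$$
Apply $\lim_{u_1}\lim_{v_1}\cdots\lim_{u_k}\lim_{v_k}$. Each single limit affects only one side of the pairing, so the last term becomes $\langle\lim_ug(u),x-x\rangle=0$. Thus $\lim_u\|f(u)-x\|\leq\rho_+(1)$, and therefore
$$\rho_-(k)\leq\lim_u\lim_v\big(\|f(u)-x\|+\|f(v)-x\|\big)\leq2\rho_+(1).$$
This is false for large $k$.
\end{proof}

\end{document}
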